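\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\icsenum}{\textsc{ICS}$\cdot$\textsc{Enum}}
\newcommand{\mibgen}{\textsc{MIB}$\cdot$\textsc{Gen}}
\newcommand{\gap}{\textsc{Gap}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Neg}{\mathcal{N}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\problem}[3]{\begin{quote}#1\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{quote}}

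\title{Tight bounds for the translation problem\\ in acyclic convex geometries of small height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the translation between implicational bases and irreducible closed sets in acyclic convex geometries. At height two this task amounts to hypergraph dualization, while at unrestricted height its decision version is \textsf{coNP}-complete. We determine how the complexity grows from the first case toward the second. At height $h$, both directions of the translation can be solved incrementally in time $N^{O(h\sqrt{\log N/\log\log N})}$, where $N$ is the size of the input and output. No assumption is made on degrees or on the size of premises. Under the Exponential Time Hypothesis, the exponent is optimal up to a constant factor, both for constant $h$ and when $h$ is a power of $\log N$. Polylogarithmic height is thus the threshold for output-quasi-polynomial time. The algorithm extends to bases of any height in which each premise lies within $h$ consecutive ranks.

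\vskip5pt\noindent\textbf{Keywords:} algorithmic enumeration, acyclic convex geometries, implicational bases, characteristic models, hypergraph dualization, Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

The models of a definite Horn formula, the attribute sets closed under functional dependencies, and the intents of a formal context are all examples of finite closure systems. Such a system is usually too large to be stored, and one works with one of two representations. An \emph{implicational base} lists rules that the closed sets obey. The \emph{irreducible closed sets} are those from which all others are recovered by intersection.

Passing from the first representation to the second is the problem \icsenum{}, and computing a smallest base from the second is the problem \mibgen{}. Each representation can be exponentially larger than the other, so running times are measured in the combined size $N$ of the input and the output. An algorithm runs in \emph{incremental time} $f(N)$ if, for every $i$, it outputs $i$ solutions or halts within time $f(N)$, where $N$ now stands for the input size plus $i$.

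Both problems generalize hypergraph dualization~\cite{Kha95}, which Fredman and Khachiyan~\cite{FK96} solved in quasi-polynomial time. The complexity of dualization is now known. Let us put
\[
\lambda(N):=\sqrt{\log N/\log\log N}.
\]
Elbassioni, Gajjala and Ray~\cite{EGR26} gave an $N^{O(\lambda(N))}$-time algorithm, and Kobayashi, Kurita and Wasa~\cite{KKW26} excluded time $N^{o(\lambda(N))}$ under the Exponential Time Hypothesis (ETH). The general translation task is much harder. Babin~\cite{Bab26} proved that it is \textsf{coNP}-complete to decide whether a list of irreducible closed sets is complete. This holds even in \emph{acyclic convex geometries}, the closure systems that admit a base without cycles.

It remains to understand which acyclic convex geometries behave like hypergraphs. Quasi-polynomial algorithms are known for ranked convex geometries~\cite{DNV21}, for some hierarchical extensions of them~\cite{NV23}, and for the instances that encode dualization in distributive lattices~\cite{Elb22}. Defrain, Ohana and Vilmin~\cite{DOV25} obtained incremental-polynomial time for bounded premise- or conclusion-degree. They presented this as part of a search for the parameters that make the translation tractable, counting quasi-polynomial time as a success.

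In this paper we settle the case of the \emph{height}, the largest number of elements on a path of implications. Height two corresponds to hypergraph dualization, whereas the height of Babin's instances grows with the formula they encode. To our knowledge, no quasi-polynomial bound was known even for height three. Our algorithm in fact only depends on a smaller parameter, which we call the \emph{span}. It is the number of consecutive ranks over which a premise may extend, for the best ranking of the elements. Height $h+1$ implies span at most $h$. Ranked convex geometries have span one whatever their height, and so do the instances of dualization in distributive lattices.

\begin{theorem}\label{thm:upper}
In acyclic convex geometries of span at most $h$, and in particular in those of height at most $h+1$, the problems \icsenum{} and \mibgen{} can be solved in incremental time $N^{O(h\lambda(N))}$. The algorithm is deterministic and the hidden constant is absolute.
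\end{theorem}

For every fixed height, the translation thus obeys the same time bound as hypergraph dualization. Our second main theorem shows that the product $h\lambda(N)$ is the correct exponent.

\begin{theorem}\label{thm:lower}
Assume ETH. The following hold for both \icsenum{} and \mibgen{} in acyclic convex geometries.
\begin{enumerate}
\item There is a constant $\delta>0$ such that, for every fixed $h\ge1$, the instances of height at most $h+1$ cannot be solved in time $O(N^{\delta h\lambda(N)})$.
\item For every rational $a>0$ and $h=(\log N)^a$, the instances of height at most $h+1$ cannot be solved in time $N^{o(h\lambda(N))}$.
\end{enumerate}
\end{theorem}

Consequently, a height bound of $(\log N)^{O(1)}$ guarantees output-quasi-polynomial time, and under ETH no height bound of the form $(\log N)^{\omega(1)}$ does.

Let us describe the techniques and their origin. The algorithm looks for a missing solution one element at a time. It follows a prediction unless it is forced to depart from it, and the analysis shows that the departures have a short description. This architecture is due to Elbassioni, Gajjala and Ray~\cite{EGR26}. We also borrow from them the two ways of completing a partial solution, the use of several prediction phases, and the idea of describing many departures by one set.

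In their setting, forced decisions are explained by edges of the input. In ours, a decision may be forced by a whole derivation, and there are exponentially many derivations already at height three. We show that one \emph{path} of implications is always enough, provided that elements are processed level by level and the unprocessed part is kept minimal (Lemma~\ref{lem:witness}). We then prove a trade-off between the two kinds of departures (Lemma~\ref{lem:tradeoff}). It lets one predictor be shared by all levels, which is what keeps the exponent linear in $h$. The predictors are variants of the halving algorithm~\cite{Lit88}, and no dualization algorithm is used as a subroutine.

In Theorem~\ref{thm:lower}, the case $h=1$ is the theorem of Kobayashi, Kurita and Wasa~\cite{KKW26}, and we claim no novelty for it. Our reduction combines parallel chains of implications, as in~\cite{Bab26}, with Reed--Solomon codes, used in the spirit of~\cite{KN21}. The point is that the two sources of hardness multiply.

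The paper is organized as follows. Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:acyclic} defines the parameters and reduces both translations to one search problem. Sections~\ref{sec:depth} and~\ref{sec:span} prove Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:discussion} shows that the upper bound fails in lower-bounded closure systems, and gives open questions.

\section{Preliminaries}\label{sec:prelim}

All sets are finite and logarithms are binary. We write $S+e$ and $S-e$ for $S\cup\{e\}$ and $S\setminus\{e\}$. The size of a family of sets or implications over $X$ is $|X|$ plus its cardinality. ETH~\cite{IP01} asserts that, for some $\varepsilon>0$, 3-SAT on $n$ variables cannot be solved in time $O(2^{\varepsilon n})$.

\paragraph{Closure systems.}
A \emph{closure system} $(X,\C)$ is a family of subsets of $X$, called \emph{closed}, that contains $X$ and is closed under intersection. We assume that $\emptyset\in\C$, and denote by $\phi(S)$ the least closed superset of $S$. A closed set other than $X$ is \emph{irreducible} if it is not the intersection of two strictly larger closed sets. Let $\irr(x)$ be the family of maximal closed sets omitting $x$. The family of irreducible closed sets is $\irr(\C)=\bigcup_{x\in X}\irr(x)$.

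\paragraph{Implicational bases.}
An \emph{implication} is a statement $A\to b$, with a nonempty \emph{premise} $A\subseteq X$ and a \emph{conclusion} $b\in X\setminus A$. It is \emph{binary} if $|A|=1$, and \emph{proper} otherwise. An \emph{implicational base} (IB) $(X,\Sigma)$ is a set of implications. Its closed sets are the sets $C$ such that $A\subseteq C$ implies $b\in C$ for all $A\to b$ in $\Sigma$. Closures can be computed in polynomial time from $\Sigma$ and from $\irr(\C)$.

\paragraph{Open sets.}
A set is \emph{open} if its complement is closed. Thus $U$ is open if and only if it meets $A$ for every $A\to b$ in $\Sigma$ with $b\in U$. Unions of open sets are open, and $\inte(S):=X\setminus\phi(X\setminus S)$ is the largest open subset of $S$. An open set that meets $\phi(y)$ contains $y$. The members of $\irr(x)$ are the complements of the minimal open sets containing $x$.

\paragraph{Translation task.}
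We use the problem names of~\cite{DOV25}.

\problem{Irreducible Closed Sets Enumeration (\icsenum)}{An IB of a closure system $(X,\C)$.}{The family $\irr(\C)$.}

\problem{Unit-Minimum Implicational Base Generation (\mibgen)}{The set $X$ and the family $\irr(\C)$.}{An IB of $(X,\C)$ with as few implications as possible.}

\section{Acyclic convex geometries}\label{sec:acyclic}

A \emph{path} of an IB is a sequence $z_0,\dots,z_r$ together with implications $A_j\to z_j$ such that $z_{j-1}\in A_j$ for $1\le j\le r$. If $r\ge1$, then $z_0$ is an \emph{ancestor} of $z_r$. The IB is \emph{acyclic} if no element is its own ancestor. It then has a \emph{topological order}, in which each element comes after its ancestors. A closure system with an acyclic IB is an \emph{acyclic convex geometry}.

We use three parameters of an acyclic IB.
\begin{itemize}
\item The \emph{height} is the largest number of elements on a path.
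\item The \emph{level} $\lev(b)$ is the largest number of proper implications on a path ending at $b$. The \emph{depth} is the largest level.
\item A \emph{ranking} is a map $\rho\colon X\to\mathbb Z$ such that $\rho(a)\le\rho(b)$ whenever $A\to b$ is in $\Sigma$ and $a\in A$, with strict inequality if the implication is proper. The \emph{span} is the least $h\ge1$ for which some ranking satisfies $|\rho(a)-\rho(a')|\le h-1$ for all $a,a'$ in a common premise.
\end{itemize}
For $h\ge1$, height at most $h+1$ implies depth at most $h$. This in turn implies span at most $h$, as witnessed by $\rho=\lev$. The conditions on $\rho$ are difference constraints, so the Bellman--Ford algorithm finds an optimal ranking with values in $\{0,\dots,|X|\}$ in polynomial time. The height, depth and span of an acyclic convex geometry are the least values over its acyclic IBs.

Every acyclic convex geometry has a canonical IB, its \emph{critical base} $\Sigma_\crit$. We only need the following properties. The first is due to Hammer and Kogan~\cite{HK95}, and all of them can be found in~\cite[Sections 2 and 3]{DOV25}.

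\begin{proposition}\label{prop:known}
Let $(X,\C)$ be an acyclic convex geometry.
\begin{enumerate}[(i)]
\item $\Sigma_\crit$ is acyclic, has the fewest implications among the IBs of $(X,\C)$, and can be computed from any of them in polynomial time.
\item If $A\to b$ is in $\Sigma_\crit$, then every IB of $(X,\C)$ contains some $A'\to b$ with $A\subseteq A'$.
\item A topological order of $\Sigma_\crit$ can be computed from $\irr(\C)$ in polynomial time.
\item Given $\irr(\C)$, a set $S$ and $b\in\phi(S)\setminus S$, one can find in polynomial time some $A\to b$ in $\Sigma_\crit$ with $A\subseteq\phi(S)$.
\item The families $\irr(x)$, $x\in X$, are pairwise disjoint.
\end{enumerate}
\end{proposition}

By (ii), a ranking that witnesses span at most $h$ for some IB does so for every subset of $\Sigma_\crit$.

Let $x\in X$, and let $\W$ be a family of open sets containing $x$. As in~\cite{EGR26}, we name the missing object a gap. Here, a \emph{gap} is an open set that contains $x$ and includes no member of $\W$.

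\problem{Gap Search (\gap)}{An acyclic IB $(X,\Sigma)$, an element $x$, and a family $\W$ of open sets containing $x$.}{A gap, or the statement that there is none.}

\begin{lemma}\label{lem:reduction}
Suppose that \gap{} can be solved in time $f(N)$ on instances of size at most $N$ and span at most $h$. Then \icsenum{} and \mibgen{} can be solved in incremental time $N^{O(1)}f(N)$ in acyclic convex geometries of span at most $h$.
\end{lemma}

\begin{proof}
For \icsenum{}, we replace the input by the critical base and treat each $x$ in turn. Let $\W$ consist of the complements of the members of $\irr(x)$ found so far. A gap exists exactly when a member of $\irr(x)$ is missing. Given a gap $T$, we replace it by $\inte(T-y)$ as long as this set contains $x$ for some $y\in T$. The result is a minimal open set containing $x$, and it is not in $\W$. By Proposition~\ref{prop:known}(v), there are no repetitions.

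For \mibgen{}, we maintain a set $\Sigma'\subseteq\Sigma_\crit$, initially empty. For each $x$ we solve \gap{} on $\Sigma'$, $x$, and the complements of the members of $\irr(x)$. Here $\irr(x)$ refers to $\C$, and is read off the input.

If no gap is found, then every $\Sigma'$-closed set is an intersection of members of $\irr(\C)$. So $\Sigma'$ is an IB of $\C$, and it equals $\Sigma_\crit$ by (i). Otherwise, the complement $C$ of a gap is $\Sigma'$-closed but not in $\C$. Let $b$ be the first element of $\phi(C)\setminus C$ in the order given by (iii), and let $A\to b$ be given by (iv) for $S=C$. The elements of $A$ lie in $\phi(C)$ and precede $b$, so $A\subseteq C$. Hence $A\to b$ is not in $\Sigma'$. We output it, add it to $\Sigma'$, and repeat.
\end{proof}

Removing from a gap the elements other than $x$ and its ancestors leaves a gap. We may therefore delete these elements, together with the implications and the members of $\W$ in which they occur. From now on, every element of $X-x$ in an instance of \gap{} is an ancestor of $x$.

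\section{Bounded depth}\label{sec:depth}

In this section we fix an instance of \gap{} of depth at most $h$, where $h\ge1$. Let $N$ be an upper bound on its size, which we may take larger than any absolute constant. We put
\[
L:=\lceil\log N\rceil\qquad\text{and}\qquad t:=\bigl\lceil\sqrt{L/\log L}\,\bigr\rceil.
\]
Let $x_1,\dots,x_n$ be a topological order in which levels are nondecreasing, and let $X_i:=\{x_1,\dots,x_i\}$. Note that $x_n=x$, and that $U\cap X_i$ is open whenever $U$ is. Moreover, no element of $\phi(y)$ precedes $y$.

\subsection{Witnesses of forced decisions}

A \emph{prefix} is a pair $(i,P)$ with $P\subseteq X_i$. A set $T$ \emph{extends} it if $T\cap X_i=P$, and the prefix is \emph{feasible} if some gap extends it. An element $x_j\in X_i$ is \emph{forced} if every gap that agrees with $P$ on $X_{j-1}$ also agrees with $P$ on $x_j$.

A \emph{guard} is a union of at most $h$ sets of the form $A\setminus\phi(y)$, where $A$ is a premise and $y\in X$. There are $N^{O(h)}$ guards. A guard $F$ \emph{protects} an element $z$ if every open set that contains $x$ and is disjoint from $F$ contains $z$.

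\begin{lemma}\label{lem:witness}
Let $(i,P)$ be feasible with $i<n$, and let $T$ be inclusion-wise minimal among the gaps extending it.
\begin{enumerate}[(a)]
\item Every $z\in T\setminus X_i$ is protected by a guard disjoint from $T$.
\item Every forced $y\in P$ with $\lev(y)=\lev(x_{i+1})$ is protected by a guard disjoint from $T$.
\item For every forced $y\in P$ there is a guard $F$, disjoint from $T\setminus X_i$, such that every open set $W$ with $x\in W\subseteq P\cup(X\setminus(X_i\cup F))$ contains $y$.
\item If $e=x_j\in X_i\setminus P$ is forced and $(P\cap X_{j-1})+e$ is open, then some $W_e\in\W$ is included in $T+e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $z_0:=z$, and suppose that $z_{j-1}\in T\setminus X_i$ differs from $x$. The set $T-z_{j-1}$ extends the prefix, contains $x$, and includes no member of $\W$. By minimality, it is not open. Hence there is an implication $A_j\to z_j$ with $z_j\in T$ and $A_j\cap T=\{z_{j-1}\}$. Since $z_j$ comes after $z_{j-1}$, it lies in $T\setminus X_i$. We thus obtain a path from $z$ to $x$. Let
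\[
F_z:=\bigcup_j\bigl(A_j\setminus\phi(z_{j-1})\bigr).
\]
Binary implications contribute nothing to this union, so $F_z$ is a guard. It is disjoint from $T$. An open set that avoids $F_z$ and contains $z_j$ meets $A_j$ inside $\phi(z_{j-1})$, and so contains $z_{j-1}$. Therefore $F_z$ protects $z$.

We will use the following remark. If $A\to z$ is in $\Sigma$ and $A$ meets $\phi(a)$, then $F_z\cup(A\setminus\phi(a))$ is still a guard. Indeed, the path can be prolonged backwards by $A\to z$, and the new term is empty if this implication is binary.

Parts (b) and (c) share a step. Let $y\in P$ be forced, and let $P'\subseteq P-y$ be an open set that agrees with $P$ before $y$. The set $P'\cup(T\setminus X_i)$ contains $x$ and includes no member of $\W$. It is not a gap because $y$ is forced, so it is not open. As $P'$ and $T$ are open, there is an implication $A\to z$ with
\begin{equation}\label{eq:step}
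z\in T\setminus X_i\qquad\text{and}\qquad\emptyset\ne A\cap T\subseteq P\setminus P'.
\end{equation}

(b) We take $P':=P\setminus\phi(y)$. To see that it is open, consider an implication $A'\to b$ with $b\in P'$. If it is binary, then $A'$ avoids $\phi(y)$, as otherwise $b\in\phi(y)$. If it is proper, then the elements of $A'$ have level less than $\lev(b)\le\lev(y)$, and again $A'$ avoids $\phi(y)$. Since $A'$ meets $P$, it meets $P'$.

Now \eqref{eq:step} gives $A\cap T\subseteq\phi(y)$, so the guard $F_z\cup(A\setminus\phi(y))$ is disjoint from $T$. An open set that contains $x$ and avoids this guard contains $z$. It then meets $A$ inside $\phi(y)$, and contains $y$.

(c) We take $P':=\inte(P-y)$, which agrees with $P$ before $y$. We apply \eqref{eq:step}, pick $a\in A\cap T$, and put $F:=F_z\cup(A\setminus\phi(a))$. This guard is disjoint from $T\setminus X_i$.

Let $W$ be as in the statement. It avoids $F_z$, since $P$ does. So it contains $z$, and hence some $w\in A$. If $w\in X_i$, then $w\in A\cap P\subseteq P\setminus P'$. Otherwise $w\notin F$, so $w\in\phi(a)$, and $W$ contains $a\in P\setminus P'$. In both cases $W\cap X_i$ is an open subset of $P$ that is not included in $\inte(P-y)$. It must therefore contain $y$.

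(d) The set $T+e$ is the union of the open sets $T$ and $(P\cap X_{j-1})+e$. It is not a gap because $e$ is forced, so it includes a member of $\W$.
\end{proof}

\subsection{The prediction rule}

We define two families of sets:
\begin{align*}
\Pos&:=\{(W-e)\cap X_j: W\in\W,\ e\in X,\ 0\le j\le n\}\cup\{S\subseteq X:|S|\le1\},\\
\Neg&:=\{F\cap X_j: F\text{ a guard},\ 0\le j\le n\}\cup\{S\subseteq X:|S|\le h\}.
\end{align*}
They have cardinalities $2^{O(L)}$ and $2^{O(hL)}$, and both are closed under intersection with each $X_j$. Members of $\Pos$ will describe elements inside a gap, and members of $\Neg$ elements outside it.

A \emph{run} builds prefixes $(i,P_i)$, starting from $P_0=\emptyset$. At step $i$, the element $v=x_{i+1}$ is predicted to be \emph{in} or \emph{out}, and is then either taken or left. A decision that differs from the prediction is an \emph{error}. We denote by $Y_i\subseteq P_i$ and $Z_i\subseteq X_i\setminus P_i$ the errors among the taken and the left elements of $X_i$. Let $Y_i^\circ$ consist of the elements of $Y_i$ that have the same level as $v$.

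The prediction is a vote among the short descriptions of past errors. At step $i$, we define:
\begin{itemize}
\item $\V^+_r$, the set of $r$-tuples of members of $\Pos$ whose union $S$ satisfies $Y_i^\circ\subseteq S\cap X_i\subseteq P_i$;
\item $\V^-$, the set of $13$-tuples of members of $\Neg$ whose union $S$ satisfies $Z_i\subseteq S\cap X_i\subseteq X_i\setminus P_i$.
\end{itemize}
A tuple \emph{contains} $v$ if its union does. If $P_i+v$ is not open, we predict \emph{out}. Otherwise we use the first applicable rule below.
\begin{description}
\item[Rule A.] If $\V^+_{13}\ne\emptyset$, predict \emph{in} exactly when at least $(1-1/L)|\V^+_{13}|$ of its tuples contain $v$.
\item[Rule B.] If $\V^+_t\ne\emptyset$, predict \emph{in} exactly when at least half of its tuples contain $v$.
\item[Rule C.] Predict \emph{out} exactly when at least $(1-1/L)|\V^-|$ tuples of $\V^-$ contain $v$.
\end{description}
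The prediction can be computed from $(i,P_i,Y_i,Z_i)$ in time $N^{O(ht)}$.

For the analysis, let us assume that a gap exists. The \emph{canonical run} follows the prediction whenever the resulting prefix is feasible, and makes the opposite decision otherwise. It ends with a gap $T^*:=P_n$. All its errors are forced, and they only occur under Rules A, B and C. In particular, Lemma~\ref{lem:witness}(d) applies to every element of $Z_i$. The next four lemmas are about this run.

For $S\subseteq T^*$, let $\cov^+(S)$ be the least number of members of $\Pos$ included in $T^*$ that together cover $S$. For $S\subseteq X\setminus T^*$, let $\cov^-(S)$ be the least number of members of $\Neg$ disjoint from $T^*$ that together cover $S$. By intersecting with $X_i$, we see that at step $i$
\[
\V^+_r\ne\emptyset\iff\cov^+(Y_i^\circ)\le r,\qquad\qquad\V^-\ne\emptyset\iff\cov^-(Z_i)\le13.
\]
Within a level the set $Y_i^\circ$ only grows, so the rules are used in the order A, B, C.

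The following lemma is the key step. If the taken errors of the current level are hard to describe, then the left errors of \emph{all} levels are easy to describe.

\begin{lemma}\label{lem:tradeoff}
Let $i<n$ with $|Z_i|\le hL^3$, and let $Y\subseteq Y_i^\circ$ with $|Y|\le L^3$.
\begin{enumerate}[(a)]
\item If $\cov^+(Y)>t$, then $\cov^-(Z_i)\le13$.
\item If $\cov^+(Y)>13$, then $\cov^-(Z_i)\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a minimal gap extending $(i,P_i)$. For each $y\in Y$, Lemma~\ref{lem:witness}(b) gives a guard $F_y$ that protects $y$ and is disjoint from $T$. For each $e\in Z_i$, Lemma~\ref{lem:witness}(d) gives $W_e\subseteq T+e$. If $y\notin W_e$, then $W_e$ meets $F_y$, and it can only do so at $e$. Hence
\begin{equation}\label{eq:cross}
y\in W_e\quad\text{or}\quad e\in F_y\qquad\text{for all }y\in Y,\ e\in Z_i.
\end{equation}
The sets $(W_e-e)\cap X_i$ are members of $\Pos$ included in $T^*$. The sets $F_y\cap X_i$ are members of $\Neg$ disjoint from $T^*$. Put $\eta:=L^{-1/4}$. Then $\eta^{12}=L^{-3}$, and $(1-\eta)^{t-1}\le L^{-3}$ since $N$ is large.

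(a) Suppose that for every nonempty $Y'\subseteq Y$, some $W_e$ contains at least $\eta|Y'|$ elements of $Y'$. Then at most $t-1$ greedily chosen sets $W_e$ leave at most $L^{-3}|Y|\le1$ element of $Y$ uncovered. Adding a singleton gives $\cov^+(Y)\le t$, a contradiction.

So there is a nonempty $Y'\subseteq Y$ of which every $W_e$ contains less than an $\eta$-fraction. Draw twelve elements $y$ of $Y'$ independently and uniformly. By~\eqref{eq:cross}, a given $e\in Z_i$ avoids their twelve guards with probability at most $\eta^{12}$. Some draw thus leaves at most $L^{-3}|Z_i|\le h$ elements of $Z_i$ uncovered. These form a thirteenth member of $\Neg$.

(b) We exchange the roles. Suppose that some nonempty $Z'\subseteq Z_i$ meets every $F_y$ in less than an $\eta$-fraction of its elements. Drawing twelve elements $e$ of $Z'$, we find twelve sets $W_e$ that leave at most one element of $Y$ uncovered. Then $\cov^+(Y)\le13$, a contradiction. So there is no such $Z'$, and at most $t-1$ greedily chosen guards $F_y$ leave at most $h$ elements of $Z_i$ uncovered. Hence $\cov^-(Z_i)\le t$.
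\end{proof}

\begin{lemma}\label{lem:errors}
The canonical run has the following properties.
\begin{enumerate}[(a)]
\item In each level, Rules A and B make $O(L^2)$ errors, and $O(t^2)$ errors of Rule A lie in $Z_n$.
\item Over the whole run, $O(ht^2)$ errors of Rule C lie in $Y_n$.
\item We have $|Z_n|\le hL^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Within a level, each set $\V^+_r$ only shrinks. After a wrong \emph{out}, only tuples containing $v$ remain. After a wrong \emph{in}, only tuples omitting $v$ remain. Under Rule A, these two events multiply $|\V^+_{13}|$ by at most $1-1/L$ and at most $1/L$, respectively. This set has at most $2^{O(L)}$ members, and it is nonempty whenever the rule is used. So the two events occur $O(L^2)$ and $O(L/\log L)=O(t^2)$ times in the level. Each error of Rule B at least halves $\V^+_t$, so this rule makes $O(tL)$ errors in the level. This proves (a).

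Consider a step $i$ with $|Z_i|\le hL^3$ at which Rule C is used. Let $j\le i$ be the first step of the same level that uses Rule C. Then $\cov^+(Y_j^\circ)>t$. Moreover, $Y_j^\circ$ consists of errors of Rules A and B, so $|Y_j^\circ|\le L^3$ by (a). Lemma~\ref{lem:tradeoff}(a), applied to $Y_j^\circ\subseteq Y_i^\circ$, shows that $\V^-\ne\emptyset$ at step $i$.

The set $\V^-$ has at most $2^{O(hL)}$ members, and it only shrinks during the entire run. Under Rule C, a wrong \emph{out} multiplies its cardinality by at most $1/L$, and a wrong \emph{in} by at most $1-1/L$. Hence, over the steps with $|Z_i|\le hL^3$, Rule C makes $O(hL^2)$ errors, of which $O(ht^2)$ lie in $Y_n$.

As there are at most $h+1$ levels, these steps produce $O(hL^2)$ errors in total, which is less than $hL^3$. So $|Z_i|$ never exceeds $hL^3$. This proves (b) and (c).
\end{proof}

\subsection{Completions}

Naming the $O(ht^2)$ errors of Lemma~\ref{lem:errors} one by one would be too expensive. We now show that they can be named in groups, unless a gap can be found at once.

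An \emph{upper completion} of a prefix $(i,P)$ is a set $\inte(P\cup(X\setminus(X_i\cup F)))$, where $F$ is a union of at most $t$ guards. A \emph{lower completion} is a set $P\cup(S\setminus X_i)$, where $S$ is a union of at most $ht$ members of $\W$. A prefix has $N^{O(ht)}$ completions.

Let $m$ be the least index such that some completion of $(m,P_m)$ is a gap. We have $m\le n-1$, since $T^*$ is the upper completion of $(n-1,P_{n-1})$ for $F=\emptyset$.

\begin{lemma}\label{lem:groups}
Let $i<m$. Every $Y\subseteq Y_i$ with $|Y|\le t$ satisfies $\cov^+(Y)\le1$. Every $Z\subseteq Z_i$ with $|Z|\le ht$ satisfies $\cov^-(Z)\le1$.
\end{lemma}

\begin{proof}
Let $T$ be a minimal gap extending $(i,P_i)$. Let $F$ be the union of the guards given by Lemma~\ref{lem:witness}(c) for the elements of $Y$. The corresponding upper completion is open and includes $T$. It is not a gap, so it includes some $W\in\W$. By the choice of the guards, $Y\subseteq W\cap X_i\subseteq P_i$. The set $W\cap X_i=(W-x)\cap X_i$ belongs to $\Pos$, which proves the first claim.

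Now take the sets $W_e\subseteq T+e$, $e\in Z$, of Lemma~\ref{lem:witness}(d). The lower completion defined by their union is included in $T$, and differs from $T$ as it is not a gap. So some $z\in T\setminus X_i$ lies in none of them. Let $F_z$ be the guard given by Lemma~\ref{lem:witness}(a). It meets each $W_e$ and avoids $T$, so it contains each $e\in Z$. Thus $F_z\cap X_i$ is a member of $\Neg$ that covers $Z$ and is disjoint from $T^*$.
\end{proof}

\begin{lemma}\label{lem:short}
We have $\cov^+(Y_m)=O(ht)$ and $\cov^-(Z_m)=O(t)$.
\end{lemma}

\begin{proof}
We may assume that $m\ge1$. An error at $x_m$ is covered by a singleton, so it is enough to cover $Y_{m-1}$ and $Z_{m-1}$.

Fix a level, and consider its elements in $Y_{m-1}$ that are errors of Rules A and B. When the last of them was decided, all the others belonged to the current set $Y_i^\circ$, and $\cov^+(Y_i^\circ)\le\max(13,t)=t$. So $t+1$ sets cover them all. Over all levels, this takes $O(ht)$ sets. The other elements of $Y_{m-1}$ are $O(ht^2)$ errors of Rule C. By Lemma~\ref{lem:groups}, they need $O(ht)$ further sets.

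Let $i<m-1$ be the last step that uses Rule B or C, if there is one. Let $j$ be the first step of the same level that uses one of these two rules. Then $\cov^+(Y_j^\circ)>13$, and $|Y_j^\circ|\le L^3$ by Lemma~\ref{lem:errors}(a). Lemmas~\ref{lem:tradeoff}(b) and~\ref{lem:errors}(c) give $\cov^-(Z_i)\le t$, and hence $\cov^-(Z_{i+1})\le t+1$. The remaining elements of $Z_{m-1}$ are errors of Rule A, as are all its elements if $i$ does not exist. There are $O(ht^2)$ of them, so Lemma~\ref{lem:groups} covers them with $O(t)$ sets.
\end{proof}

We are now ready to describe the algorithm, which never has to test feasibility.

\begin{theorem}\label{thm:depth}
\gap{} can be solved in time $N^{O(h\lambda(N))}$ on instances of size $N$ and depth at most $h$, for every $h\ge1$.
\end{theorem}

\begin{proof}
Let $c$ be an absolute constant for the two bounds of Lemma~\ref{lem:short}. We try every union $S^+$ of at most $cht$ members of $\Pos$, and every union $S^-$ of at most $ct$ members of $\Neg$ that is disjoint from $S^+$. For each pair, we perform the run that takes the elements of $S^+$, leaves those of $S^-$, and follows the prediction elsewhere. We test all completions of all its prefixes, and return the first gap found. There are $N^{O(ht)}$ pairs, and each is handled in time $N^{O(ht)}$.

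Suppose that a gap exists. By Lemma~\ref{lem:short}, some pair satisfies $Y_m\subseteq S^+\subseteq T^*$ and $Z_m\subseteq S^-\subseteq X\setminus T^*$. We claim that its run agrees with the canonical run on $X_m$. As long as the two runs agree, they have the same errors and make the same prediction. An element of $S^+\cup S^-$ is decided as in $T^*$. Any other element of $X_m$ is not an error of the canonical run, so both runs follow the prediction there. The algorithm therefore reaches $(m,P_m)$, one of whose completions is a gap.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:reduction} lists each family $\irr(x)$ without using the others. Given an acyclic IB of depth $h$ and a family of nonempty forbidden sets $A$, add a new element $x$ and the implications $A\to x$. We can then list the maximal closed sets including no forbidden set in incremental time $N^{O((h+1)\lambda(N))}$. This is dualization in the lattice of closed sets, or equivalently the enumeration of the maximal models of a Horn formula. For arbitrary Horn formulas, that problem has no output-polynomial algorithm unless $\mathsf P=\mathsf{NP}$~\cite{KSS00}.
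\end{remark}

\section{Bounded span}\label{sec:span}

We reduce an instance of \gap{} of span $h$ to polynomially many instances of depth less than $2h$. The idea is that some gap copies a known solution on the high ranks and contains all elements of low rank, so that only a window remains to be searched.

Let $\rho$ be a ranking that witnesses span at most $h$, with values in $\{0,\dots,|X|\}$. Its largest value is $\rho(x)$. We put $X^r:=\{y\in X:\rho(y)\ge r\}$ and $B_r:=X\setminus X^r$. Each $B_r$ is open. We assume that $\W\ne\emptyset$, as otherwise $X$ is a gap. For $0\le r\le\rho(x)$ and $W_0\in\W$, we define
\[
K:=W_0\cup B_{r+h}\qquad\text{and}\qquad R:=(W_0\cap X^{r+2h-1})+x.
\]

\begin{lemma}\label{lem:window}
If there is a gap, then $r$ and $W_0$ can be chosen so that:
\begin{enumerate}[(a)]
\item some gap $T$ satisfies $B_r\subseteq T\subseteq K$;
\item every open set $U$ with $x\in U\subseteq K$ includes $R$.
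\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the largest integer such that some gap includes $B_r$. Since $B_0=\emptyset$ and $X$ is not a gap, we have $0\le r\le\rho(x)$. Let $T$ be minimal among the gaps including $B_r$. We claim that, for every $j\ge r$ and every open set $U$ containing $x$,
\begin{equation}\label{eq:rigid}
U\cap X^j\subseteq T\quad\Longrightarrow\quad T\cap X^{j+h-1}\subseteq U.
\end{equation}
Otherwise, let $y$ be the last element of $(T\cap X^{j+h-1})\setminus U$ in a topological order. Then $y\ne x$, and $T-y$ is not open by minimality. So there is an implication $A\to z$ with $z\in T$ and $A\cap T=\{y\}$. By the choice of $y$ we have $z\in U$, and so $U$ meets $A$. The bound on the span gives $A\subseteq X^j$. Hence $U\cap A\subseteq T\cap A=\{y\}$, which contradicts $y\notin U$.

The open set $T\cup B_{r+1}$ is not a gap, so it includes some $W_0\in\W$. Applying~\eqref{eq:rigid} to $W_0$ with $j=r+1$ gives $W_0\cap X^{r+h}=T\cap X^{r+h}$. This proves (a). Then (b) follows from~\eqref{eq:rigid} with $j=r+h$.
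\end{proof}

\begin{theorem}\label{thm:span}
\gap{} can be solved in time $N^{O(h\lambda(N))}$ on instances of size $N$ and span at most $h$.
\end{theorem}

\begin{proof}
We try every pair $(r,W_0)$. Put $I:=B_r\cup R$ and $D:=K\setminus I$. We build an IB $\Sigma'$ on $D+x$ from the implications $A\to b$ of $\Sigma$ with $b\in D\cup R$ and $A\cap I=\emptyset$. Such an implication becomes $A\cap D\to b$ if $b\in D$, and $A\cap D\to x$ if $b\in R$. The new premises are nonempty because $K$ is open. The base $\Sigma'$ is acyclic. Its depth is at most $2h-1$, because $\rho$ takes at most $2h-1$ values on $D$. Let
\[
\W':=\{(W\cap D)+x: W\in\W,\ W\subseteq K\}.
\]
For $U\subseteq D$, the set $U+x$ is open for $\Sigma'$ exactly when $U\cup I$ is open for $\Sigma$. It includes a member of $\W'$ exactly when $U\cup I$ includes a member of $\W$. We discard the pair if some member of $\W'$ is not open. Otherwise we apply Theorem~\ref{thm:depth}, and any gap $U+x$ that it finds yields the gap $U\cup I$.

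Suppose that a gap exists, and consider the pair given by Lemma~\ref{lem:window}. By (b), every $W\in\W$ included in $K$ satisfies $(W\cap D)\cup I=W\cup B_r$, which is open. So the pair is not discarded. By (a) and (b), some gap lies between $I$ and $K$, so the call succeeds.
\end{proof}

Theorem~\ref{thm:upper} follows from Theorem~\ref{thm:span} and Lemma~\ref{lem:reduction}.

\section{Matching lower bounds}\label{sec:lower}

Let $\psi$ be a 3-CNF on $n$ variables with at least one clause. We assume that its clauses are distinct, nonempty and not tautological. We build a base in which an open set containing $x$ either encodes a satisfying assignment, or gives two values to some block of variables. In the second case, an error-correcting code releases almost all the clauses, so that few minimal open sets of this kind exist.

Let $h\ge1$ and $d\ge3$ be integers. We put $k:=hd^2$ and $\beta:=\lceil\log k\rceil$, and assume that $kd\beta\ge n$. Let $\mathbb F$ be the field with $2^\beta$ elements. Let $Q\subseteq\mathbb F$ have $k$ elements, and partition it into sets $Q_1,\dots,Q_h$ of size $d^2$.

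After adding unused variables, we distribute the variables into $k$ \emph{blocks} of size $d\beta$, indexed by $Q$. We identify the assignments of a block with the polynomials of degree less than $d$ over $\mathbb F$. Let $V_q$ be the set of pairs $(q,f)$ with $f$ such a polynomial, and let $V:=\bigcup_{q\in Q}V_q$. For a clause $c$, let $Q(c)\subseteq Q$ index the at most three blocks that hold its variables. Note that each element of $Q$ serves both as the name of a block and as an evaluation point.

A set $S\subseteq V$ is \emph{ambiguous} if it has two elements in some $V_q$. It \emph{splits at} $(j,p)$ if it contains two elements $(q,f)$ and $(q,f')$ with $q\in Q_j$ and $f(p)\ne f'(p)$. For a clause $c$, an index $j$ and a map $\sigma\colon Q_j\times Q(c)\to\mathbb F$, we put
\[
F_\sigma:=\{(q,f):q\in Q_j\text{ and }f(p)\ne\sigma(q,p)\text{ for some }p\in Q(c)\}.
\]
For fixed $c$ and $j$, a set $S$ meets every $F_\sigma$ if and only if it splits at $(j,p)$ for some $p\in Q(c)$. Indeed, two different values cannot both equal $\sigma(q,p)$. If there is no such split, the common values define a map $\sigma$ with $S\cap F_\sigma=\emptyset$.

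Let $\gamma$ range over the choices of one element in each $V_q$, $q\in Q(c)$, that falsify $c$. We put $E_\gamma:=\bigl(\bigcup_{q\in Q(c)}V_q\bigr)\setminus\gamma$, and say that $S$ \emph{secures} $c$ if it meets every $E_\gamma$. If $S$ secures $c$, then so does any subset that keeps at least $\min(2,|S\cap V_q|)$ elements of $V_q$ for each $q\in Q(c)$.

The ground set $X$ consists of $V$, an element $x$, and elements $g_{c,2},\dots,g_{c,h}$ for each clause $c$. We write $g_{c,1}:=x$ for every $c$. We also add $2^{d^2\beta}$ isolated elements, which only serve to bound the size from below. The base $\Sigma$ consists of
\begin{align*}
F_\sigma+g_{c,j+1}&\to g_{c,j}&&\text{for all }c,\ j<h\text{ and }\sigma\colon Q_j\times Q(c)\to\mathbb F,\\
F_\sigma\cup E_\gamma&\to g_{c,h}&&\text{for all }c,\ \sigma\colon Q_h\times Q(c)\to\mathbb F\text{ and }\gamma\text{ falsifying }c.
\end{align*}
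It is acyclic and has height $h+1$. There are $O(n^3)=2^{O(\beta)}$ clauses, so its size is $2^{O(d^2\beta)}$. Let $\C$ be its closure system.

A set $U$, with $S:=U\cap V$, is open exactly when every pair $(c,j)$ with $g_{c,j}\in U$ satisfies one of the following conditions:
\begin{enumerate}[(O1)]
\item $S$ splits at $(j,p)$ for some $p\in Q(c)$;
\item $j<h$ and $g_{c,j+1}\in U$;
\item $j=h$ and $S$ secures $c$.
\end{enumerate}
We call a member $M$ of $\irr(x)$ \emph{exceptional} if $V\setminus M$ is not ambiguous. Let $\M$ consist of all the irreducible closed sets that are not exceptional.

\begin{lemma}\label{lem:sat}
We have $\M=\irr(\C)$ if and only if $\psi$ is unsatisfiable.
\end{lemma}

\begin{proof}
Let $U$ be an open set containing $x$ such that $S=U\cap V$ is not ambiguous. Then (O1) never holds, so $S$ secures every clause. Hence every assignment extending $S$ satisfies $\psi$. Conversely, the $k$ elements that encode a satisfying assignment form an open set together with all the $g_{c,j}$. A minimal open subset of it containing $x$ is the complement of an exceptional set.
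\end{proof}

\begin{lemma}\label{lem:few}
The family $\M$ has $2^{O(d^2\beta)}$ members and can be computed in time $2^{O(d^2\beta)}$.
\end{lemma}

\begin{proof}
Let $U$ be a minimal open set containing an element $y$, and let $S:=U\cap V$. If $y$ is isolated or lies in $V$, then $U=\{y\}$. Otherwise, on each chain $g_{c,1},\dots,g_{c,h}$ through $y$, the set $U$ contains the elements from $y$ up to the first index at which (O1) holds, or up to $h$ if there is none. By minimality, $U$ has no other element outside $V$. So $U$ is determined by $y$ and $S$.

We show that $|S|\le4d$ unless $X\setminus U$ is exceptional. If $y=g_{c,j}$ with $j\ge2$, then at most six elements of $S$ suffice for (O1) or (O3) at the last index, and so $|S|\le6$.

Now let $y=x$, and let $S$ be ambiguous. Let $j_0$ be the least index such that $S$ contains distinct elements $(q,f)$ and $(q,f')$ with $q\in Q_{j_0}$. The set $D:=\{p\in Q:f(p)=f'(p)\}$ has at most $d-1$ elements. We form $S'\subseteq S$ from $(q,f)$, $(q,f')$ and, for each $p\in D$:
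\begin{itemize}
\item $\min(2,|S\cap V_p|)$ elements of $S\cap V_p$;
\item two elements witnessing that $S$ splits at $(j,p)$, for the least such $j$, if there is one.
\end{itemize}
Then $|S'|\le2+4(d-1)\le4d$. Consider a clause $c$. If $Q(c)\not\subseteq D$, then its chain in $U$ stops at index $j_0$, where $(q,f)$ and $(q,f')$ witness (O1). If $Q(c)\subseteq D$, then $S'$ keeps a witness of (O1) or (O3) at the index where the chain stops. Thus $(U\setminus V)\cup S'$ is open, and $S=S'$ by minimality.

It now suffices to try every $y$ and every $S$ with $|S|\le4d$, and to test each resulting set in polynomial time. Since $|V|=k2^{d\beta}$, there are $2^{O(d^2\beta)}$ candidates.
\end{proof}

To deal with \mibgen{}, we need $\M$ to be a legitimate input whether or not $\psi$ is satisfiable. If no member of $\M$ omits $x$, then $\M\ne\irr(\C)$, and we already know that $\psi$ is satisfiable. We set this case aside.

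\begin{lemma}\label{lem:promise}
The family $\M$ is the family of irreducible closed sets of an acyclic convex geometry of height at most $h+1$.
\end{lemma}

\begin{proof}
Let $\C'\subseteq\C$ consist of $X$ and the intersections of members of $\M$. These members are irreducible in $\C$, hence in $\C'$, so $\irr(\C')=\M$. Since $\M$ includes $\irr(y)$ for every $y\ne x$, the two systems have the same closed sets containing $x$. As $x$ occurs in no premise, a set $C$ omitting $x$ belongs to $\C'$ exactly when $C+x\in\C$ and $C$ is included in a member of $\M$ omitting $x$.

We thus obtain an IB of $\C'$ as follows. We keep the implications of $\Sigma$ whose conclusion is not $x$. We add $A\to x$ for each $A\subseteq X-x$ that is included in no member of $\M$ omitting $x$. This IB is acyclic. Its paths have at most $h$ elements other than $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
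There is an absolute constant $C$ such that $N_0:=2^{Cd^2\beta}$ bounds the total size of $\Sigma$ and $\M$, as well as the time needed to build them. If $\psi$ is unsatisfiable, then $N_0$ bounds the input-plus-output size of \icsenum{} on $\Sigma$, and of \mibgen{} on $\M$.

An algorithm for either problem therefore decides $\psi$. We run it for the time guaranteed on instances of size at most $N_0$. If it does not halt, then $\psi$ is satisfiable. If it halts, we check whether its output equals $\M$ (for \icsenum{}) or is equivalent to $\Sigma$ (for \mibgen{}), and conclude by Lemma~\ref{lem:sat}. An output of size more than $N_0$ already shows that $\psi$ is satisfiable, so this check takes time $N_0^{O(1)}$.

For the first item, we fix $h$ and take the least $d\ge3$ with $hd^3\beta\ge n$. For large $n$, we have $hd^3\beta\le2n$ and $\log\log N_0\ge2\log d\ge\beta/2$. Hence $\lambda(N_0)\le\sqrt{2C}\,d$, and
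\[
h\,\lambda(N_0)\log N_0\ \le\ C\sqrt{2C}\,hd^3\beta\ \le\ (2C)^{3/2}\,n.
\]
Moreover, $N_0=2^{o(n)}$. An algorithm with running time $O(N^{\delta h\lambda(N)})$ would thus solve 3-SAT in time $2^{(2C)^{3/2}\delta n+o(n)}$. This contradicts ETH for a small enough $\delta$, which does not depend on $h$.

For the second item, we let $h:=\lfloor(d^2\lfloor\log d\rfloor)^a\rfloor$ in the construction, and again take the least $d\ge3$ with $hd^3\beta\ge n$. Then $\beta=\Theta(\log d)$ and $hd^3\beta=O(n)$. The isolated elements ensure that $\log N\ge d^2\beta$. So $h\le(\log N)^a$, and the instances belong to the required class. Finally, $(\log N_0)^a\,\lambda(N_0)\log N_0=O(hd^3\beta)=O(n)$. The supposed algorithm would thus solve 3-SAT in time $O(2^{\varepsilon n})$ for every $\varepsilon>0$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that each unit of height costs, up to a constant in the exponent, one factor equal to the complexity of hypergraph dualization.

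Lower-bounded closure systems are proposed in~\cite{DOV25} as the next class to examine, and they have their own notion of height. Write $b\mathrel{D}a$ if $a$ belongs to a set $A$ with the following properties: $|A|\ge2$, $b\in\phi(A)$, and $b$ is no longer generated when any one $a'\in A$ is replaced by $\phi(a')-a'$. Consider the standard closure systems, those in which every set $\phi(y)-y$ is closed. The lower-bounded ones are those in which $D$ has no cycle~\cite{ANR13}. One could hope that Theorem~\ref{thm:upper} holds with $h$ the length of a longest $D$-path. We show that it does not.

\begin{theorem}\label{thm:lb}
Under ETH, \icsenum{} cannot be solved in time $N^{o(\log N/\log\log N)}$ in lower-bounded closure systems whose $D$-paths have at most three arcs.
\end{theorem}

\begin{proof}
Let $\psi$ be as in Section~\ref{sec:lower}, with $m\ge2$ clauses. Let $T_i$ be the set of negations of the literals of clause $i$. We split the variables evenly into $k:=\lceil\sqrt{n/\log n}\,\rceil$ blocks. The ground set consists of the $2n$ literals, an element $x$, and elements $u_j$ and $w_{j,i}$ for $1\le j\le k$ and $1\le i\le m$. For every $j$ and $i$, every variable $v$ of block $j$ and every $p\in T_i$, we take the implications
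\[
\{v,\bar v\}\to u_j,\qquad\{u_j,p\}\to w_{j,i},\qquad\{w_{j,i}\}\to u_j,\qquad\{w_{j,1},\dots,w_{j,m}\}\to x.
\]
We have $\phi(w_{j,i})=\{w_{j,i},u_j\}$, and all other singletons are closed, so the system is standard. Literals have no outgoing $D$-arc, and $u_j$ has arcs to literals only. The element $w_{j,i}$ has arcs to literals and $u_j$ only, since any other $w_{j,i'}$ in a generating set can be replaced by $u_j$. No arc enters $x$. Hence $D$ has no cycle, and its paths have at most three arcs.

A minimal open set containing $u_j$ consists of $u_j$, all the $w_{j,i}$, and an assignment of block $j$. A minimal open set containing $w_{j,i}$ is one of these sets, or is $T_i+w_{j,i}$. Now let $U$ be a minimal open set containing $x$. If $U$ includes some $T_i$, then it contains no $u_j$, since we could otherwise remove $u_j$ and the $w_{j,i'}$ with $i'\ne i$. So $U$ is determined by the choice of one clause for each block, which leaves at most $m^k$ possibilities. If $U$ includes no $T_i$, then it contains every $u_j$, and it includes a satisfying assignment. Conversely, a satisfying assignment yields a set $U$ of this second kind.

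So $\psi$ can be decided from the output. If $\psi$ is unsatisfiable, then $N=2^{O(n/k+k\log m)}=2^{O(\sqrt{n\log n})}$, and the supposed running time is $2^{o(n)}$. Stopping the algorithm as in the proof of Theorem~\ref{thm:lower}, we contradict ETH.
\end{proof}

This leaves room for a quasi-polynomial algorithm with a larger exponent.

\begin{question}
Can \icsenum{} be solved in output-quasi-polynomial time in lower-bounded closure systems whose $D$-paths have bounded length?
\end{question}

Finally, span and degree are incomparable parameters, and the algorithms of~\cite{DOV25} for bounded degree rest on quite different arguments. It would be interesting to find one parameter, bounded in both cases, that still guarantees output-quasi-polynomial time.

\end{document}
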